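\documentclass{amsart}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\gam}{\gamma}
\newcommand{\sig}{\sigma}

\numberwithin{equation}{section}

\begin{document}

\title[An Elementary Proof of Spectral Asymptotics]{An Elementary Proof of the
Spectral Asymptotics for Perturbed Spherical Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kostenko and Teschl on the high energy
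behavior of the singular Weyl function and the spectral function of perturbed
Bessel operators. The solutions are compared with the unperturbed ones at the
single point $x=|z|^{-1/2}$, and all angular momenta are treated at once. The
main tools are a Neumann series, Green's formula, and Cauchy's formula.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the Bessel differential expression
\be\label{eq:tau}
\tau=-\frac{d^2}{dx^2}+\frac{l(l+1)}{x^2}+q(x),\qquad l\ge-\frac12,\quad x>0,
\ee
with a real potential subject to
\be\label{eq:hyp}
q\in L^1_{\mathrm{loc}}(0,\infty),\qquad
\begin{cases}
x\,q(x)\in L^1(0,1), & l>-\frac12,\\
x(1-\log x)\,q(x)\in L^1(0,1), & l=-\frac12.
\end{cases}
\ee
Such expressions arise from radially symmetric Schr\"odinger equations. Their
spectral data are encoded in a singular Weyl function $m$ and a spectral
function $\rho$ (see \cite{gz}, \cite{kst}, \cite{kt11}). Kostenko and Teschl
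\cite{kt13} found the leading behavior of $m$ and $\rho$ at high energies, and
used it to prove uniqueness theorems in inverse spectral and scattering theory.
Our aim is a direct proof of their asymptotic formulas.

The obstacle is that $m$ is defined in terms of two solutions, a regular one
$\phi$ and a singular one $\theta$, and the usual iteration does not produce
$\theta$. The known arguments get around this by passing to another spectral
problem. In \cite{kt13}, commutation methods reduce the claim to $l<\frac12$, a
Liouville transform leads to a Krein string, and the asymptotic theorem of
Kasahara \cite{kas} and Bennewitz \cite{ben} is applied, with a separate
analysis for $l=-\frac12$. Eckhardt, Kostenko, and Teschl \cite{ekt} go through
radial Dirac operators and the continuity of de Branges' correspondence for
canonical systems. A third route is offered by the work of Kasahara and Watanabe
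\cite{kw} and Kotani \cite{ko13} on strings with a singular left endpoint, which
leads to the asymptotics of $\rho$ for nonnegative operators. To reach the full
result from there, one still has to remove the semiboundedness, represent $m$
globally by a regularized Cauchy integral, and apply an Abelian theorem such as
those in \cite{lw}.

We stay with the original equation. If $\psi$ is the Weyl solution, then
\[
m(z)=\frac{\psi(z,x)}{\phi(z,x)}-\frac{\theta(z,x)}{\phi(z,x)}
\]
for every $x$, and we take $x=|z|^{-1/2}$. Both quotients are antiderivatives of
$-\phi^{-2}$, so only $\phi$ has to be estimated. For the first quotient the
constant of integration is controlled by Weyl's classical inequality. For the
second it is the entire function which the theorem allows us to subtract from
$m$. Hence we need no commutation, no theory of strings or canonical systems,
and no a priori bound on $\rho$, and we quote no Abelian or Tauberian theorem.

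Several ingredients are borrowed. Rescaling is the method of \cite{kas},
\cite{ben}, and \cite{ekt}. The closest earlier argument is the proof of
\cite[Thm.~2]{ko13}, where convergence of Green functions at negative energies
is deduced from that of $\int\phi^{-2}$. Our Lemmas \ref{lem:phi} and
\ref{lem:psi} follow this pattern, with Weyl's inequality in place of
positivity. A regularized integral of $\phi^{-2}$ was used in the limit circle
case in \cite{ko07}, and singular solutions are studied through their Taylor
coefficients in $z$ in \cite{kt11} and \cite{ps}. Our treatment of $\rho$
combines contour integration in the spirit of Pleijel \cite{pl}, a damping
factor of the kind used by Newman \cite{ne}, and Karamata's polynomial
approximation \cite{ka}. The main new step is the comparison formula
\eqref{eq:main}, which yields the asymptotics of $m$ without reference to $\rho$.

The paper is arranged as follows. Section \ref{sec:thm} contains the definitions
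and the theorem, and Section \ref{sec:proof} contains the proof. The objects in
the statement are known to exist, and Appendix \ref{app} shows that this also
follows from our formulas.

\section{Asymptotics of the Weyl function}\label{sec:thm}

Fix $0<b\le\infty$ and let $H$ be a self-adjoint realization of $\tau$ in
$L^2(0,b)$ with separated boundary conditions. A condition at $0$ is needed only
if $l<\frac12$, and then we take $\lim_{x\to0}x^l((l+1)f(x)-xf'(x))=0$. The
condition at $b$, if one is needed, is arbitrary.

Let $\phi(z,x)$ and $\theta(z,x)$ be any solutions of $\tau y=zy$ which are real
entire in $z$ and satisfy, for each $z$,
\be\label{eq:norm}
\phi(z,x)\sim x^{l+1},\qquad
\theta(z,x)\sim\begin{cases}\frac{x^{-l}}{2l+1}, & l>-\frac12,\\
-\sqrt{x}\log x, & l=-\frac12,\end{cases}\qquad x\to0.
\ee
Write $W(f,g)=fg'-f'g$. Since $(\theta/\phi)'=-W(\theta,\phi)\phi^{-2}$, this
normalization forces $W(\theta,\phi)=1$. \emph{The singular Weyl function} is
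the holomorphic function $m$ on $\C\setminus\R$ for which
\be\label{eq:psi}
\psi(z,x)=\theta(z,x)+m(z)\phi(z,x)
\ee
is square integrable near $b$ and obeys the boundary condition there, if any.
\emph{The spectral function} is the nondecreasing function $\rho$, normalized by
$\rho(0)=0$ and $2\rho(\lam)=\rho(\lam+)+\rho(\lam-)$, such that for every $L>0$
\be\label{eq:rho}
m(z)-\int_{(-L,L)}\frac{d\rho(\lam)}{\lam-z}
\quad\text{extends holomorphically to }|z|<L.
\ee
This is the local part of the representation \cite[(2.6)]{kt13}, and it
determines $\rho$ by Stieltjes inversion.

For $q=0$ and $b=\infty$ everything is explicit. Put $\nu=l+\frac12\ge0$ and
$\kappa=\sqrt{-z}$, using principal branches throughout. In terms of modified
Bessel functions, the regular solution and the Weyl solution are
\begin{align}
\phi_0(z,x)&=\Gamma(\nu+1)\Big(\frac2\kappa\Big)^{\nu}\sqrt x\,I_\nu(\kappa x)
=x^{l+1}\sum_{k=0}^\infty\gam_k(-zx^2)^k,\label{eq:phi0}\\
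\psi_0(z,x)&=\frac{(\kappa/2)^\nu}{\Gamma(\nu+1)}\sqrt x\,K_\nu(\kappa x),
\label{eq:psi0}
\end{align}
where $\gam_0=1$ and $\gam_{k+1}=\gam_k/(4(k+1)(k+1+\nu))$. Their Wronskian is
$W(\psi_0,\phi_0)=1$. Recall that $K_\nu=\frac{\pi}{2}(I_{-\nu}-I_\nu)/\sin(\nu\pi)$
for $\nu\notin\N_0$, while for $\nu\in\N_0$ the function
$w^\nu(K_\nu(w)+(-1)^\nu\log(w)I_\nu(w))$ is even and real entire
\cite[(10.27.4), (10.31.1)]{dlmf}. Hence $\psi_0=\theta_0+m_l\phi_0$, where
$\theta_0$ is a real entire solution and
\be\label{eq:ml}
m_l(z)=\begin{cases}
-\frac{C_l^2}{\sin(\nu\pi)}(-z)^\nu, & \nu\notin\N_0,\\[1mm]
-\frac{C_l^2}{\pi}z^\nu\log(-z), & \nu\in\N_0,\end{cases}
\qquad C_l=\frac{\sqrt\pi}{2^{l+1}\Gamma(l+\frac32)}.
\ee
In both cases $\im m_l(\lam+\I0)$ equals $C_l^2\lam^\nu$ for $\lam>0$ and
vanishes for $\lam<0$, so the corresponding spectral function is
\be\label{eq:rhol}
\rho_l(\lam)=\frac{C_l^2}{\pi(l+\frac32)}\chi_{[0,\infty)}(\lam)\lam^{l+\frac32}.
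\ee

For $l=0$ and a regular endpoint, it goes back to Marchenko \cite{mar} that the
potential does not affect the leading terms of $m$ and $\rho$. The general
statement is the following.

\begin{theorem}[{\cite[Thm.~2.1]{kt13}}]\label{th:main}
Let $l\ge-\frac12$ and assume \eqref{eq:hyp}. There exists a real entire
function $g$ such that
\be\label{eq:asm}
m(z)-g(z)=m_l(z)(1+o(1)),\qquad |z|\to\infty,
\ee
uniformly in every sector $\delta\le|\arg z|\le\pi-\delta$ with $\delta>0$.
Furthermore,
\be\label{eq:asrho}
\rho(\lam)=\rho_l(\lam)(1+o(1)),\qquad\lam\to+\infty.
\ee
\end{theorem}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

For $t>0$ and $0<x<b/t$ we introduce the rescaled solutions
\be\label{eq:scale}
\phi_t(z,x)=t^{-l-1}\phi(t^{-2}z,tx),\qquad \psi_t(z,x)=t^{l}\psi(t^{-2}z,tx).
\ee
The same substitution leaves $\phi_0$ and $\psi_0$ unchanged. Since the
Wronskians equal one,
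\be\label{eq:quot}
\Big(\frac{\theta}{\phi}\Big)'=\Big(\frac{\psi}{\phi}\Big)'=-\frac1{\phi^2}
\ee
wherever $\phi\neq0$, and likewise for the rescaled and the unperturbed
solutions. The first two steps below treat the limit $t\to0$, and the last two
deduce \eqref{eq:asm} and \eqref{eq:asrho}.

\subsection{The regular solution}

\begin{lemma}\label{lem:phi}
As $t\to0$, we have $\phi_t(z,x)\to\phi_0(z,x)$ uniformly on bounded subsets of
$\C\times(0,\infty)$.
\end{lemma}

\begin{proof}
Let $u=\phi(0,\cdot)$ and $A>1$. By \eqref{eq:norm} there is $x_A>0$ such that
$u>0$ and $A^{-1}\le u(x)^2x^{-2\nu-1}\le A$ on $(0,x_A]$. On this interval
$w=\phi(z,\cdot)/u$ satisfies
\[
(u^2w')'=-zu^2w,\qquad w(0+)=1.
\]
Thus $u^2w'$ has a limit at $0$. This limit is zero, because $w$ is bounded and
$u^{-2}$ is not integrable at $0$. Therefore
\[
w=1-zTw,\qquad (Tf)(x)=\int_0^x\frac1{u(s)^2}\int_0^su(y)^2f(y)\,dy\,ds.
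\]
If $u(x)^2$ were exactly $x^{2\nu+1}$, then $T$ would map $\gam_kx^{2k}$ to
$\gam_{k+1}x^{2k+2}$. As $T$ preserves positivity, induction gives
\[
A^{-2k}\gam_kx^{2k}\le (T^k1)(x)\le A^{2k}\gam_kx^{2k}.
\]
So iteration converges, $w=\sum_k(-z)^kT^k1$, and
\[
\Big|w(x)-\sum_{k=0}^\infty\gam_k(-zx^2)^k\Big|
\le\sum_{k=0}^\infty(A^{2k}-1)\gam_k|zx^2|^k,\qquad 0<x\le x_A.
\]
Since $A$ can be taken arbitrarily close to $1$, we get
$\phi(z,x)=\phi_0(z,x)+o(x^{l+1})$ as $x\to0$, uniformly as long as $zx^2$ stays
bounded. Now replace $(z,x)$ by $(t^{-2}z,tx)$.
\end{proof}

For $|z|\le2$ we have $|\phi_0(z,1)-1|\le\E^{|z|/4}-1<\frac23$. Hence we can fix
$c\in(0,b)$ such that
\be\label{eq:c}
|\phi_t(z,1)|\ge\tfrac13,\qquad |z|\le2,\quad 0\le t\le c.
\ee
In particular, $\phi(z,t)$ and $\phi_0(z,t)$ do not vanish if $0<t\le c$ and
$|z|\le2t^{-2}$.

\subsection{The Weyl solution}

Put $N_t(z)=\psi_t(z,1)/\phi_t(z,1)$ for $0\le t\le c$.

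\begin{lemma}\label{lem:psi}
As $t\to0$, we have $N_t\to N_0$ locally uniformly on $\C\setminus\R$. Moreover,
$|N_t(z)|\le C/|\im z|$ for nonreal $z$ with $|z|=1$ and all small $t$, with $C$
independent of $z$ and $t$.
\end{lemma}

\begin{proof}
Let $z$ be nonreal. Green's formula gives
\[
\im(\bar\phi\phi')(x)=-\im z\int_0^x|\phi|^2dy,\qquad
\im(\bar\psi\psi')(x)=\im z\int_x^b|\psi|^2dy.
\]
Here the boundary term at $b$ vanishes by the definition of $\psi$, and the one
at $0$ vanishes because $\im(\bar\phi\phi')=\im(\bar w\,u^2w')\to0$. So $\phi$
and $\psi$ have no zeros, and
\be\label{eq:green}
\im\frac1{\phi\psi}=\im\frac{\phi'}{\phi}-\im\frac{\psi'}{\psi}
=-\im z\,\bigg(\frac{\int_0^x|\phi|^2dy}{|\phi|^2}
+\frac{\int_x^b|\psi|^2dy}{|\psi|^2}\bigg).
\ee
Dropping the last summand, we obtain Weyl's inequality
$|\psi/\phi|\le(|\im z|\int_0^x|\phi|^2dy)^{-1}$. It is invariant under
\eqref{eq:scale} and applies to $q=0$ as well. Together with \eqref{eq:quot} it
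shows that, for $R\ge1$ and $0\le t<b/R$,
\be\label{eq:weyl}
\bigg|N_t(z)-\int_1^R\frac{dx}{\phi_t(z,x)^2}\bigg|
=\bigg|\frac{\psi_t(z,R)}{\phi_t(z,R)}\bigg|
\le\frac1{|\im z|\int_0^R|\phi_t(z,x)|^2dx}.
\ee
The choice $R=1$ and Lemma \ref{lem:phi} give the second claim.

If $K\subset\C\setminus\R$ is compact, then $\phi_0$ is bounded away from zero
on $K\times[1,R]$. Hence Lemma \ref{lem:phi} and \eqref{eq:weyl} imply
\[
\limsup_{t\to0}\,\sup_{z\in K}|N_t(z)-N_0(z)|
\le\sup_{z\in K}\frac2{|\im z|\int_0^R|\phi_0(z,x)|^2dx}.
\]
The right side tends to zero as $R\to\infty$, because
$I_\nu(\kappa x)\sim\E^{\kappa x}/\sqrt{2\pi\kappa x}$ as $x\to\infty$,
uniformly for $\kappa$ in compact subsets of $\re\kappa>0$
\cite[(10.40.1)]{dlmf}.
\end{proof}

\subsection{Asymptotics of $m$}\label{ss:m}

For $0<t\le c$ expand
\[
\phi_t(z,1)^{-2}-\phi_0(z,1)^{-2}=\sum_{k=0}^\infty a_k(t)z^k,\qquad|z|<2.
\]
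The $a_k$ are real and continuous. By Lemma \ref{lem:phi}, \eqref{eq:c}, and
Cauchy's estimate, $|a_k(t)|\le2^{-k}\eps(t)$ for some nondecreasing function
$\eps$ with $\eps(0+)=0$. In the original variables the expansion reads
\be\label{eq:series}
\phi(z,t)^{-2}-\phi_0(z,t)^{-2}=\sum_{k=0}^\infty a_k(t)\,t^{2k-2\nu-1}z^k,
\qquad|z|<2t^{-2}.
\ee
We integrate term by term, starting from $0$ when the power of $t$ is integrable
there and from $c$ when it is not:
\be\label{eq:h}
h(z,t)=\sum_{0\le k\le\nu}z^k\int_t^ca_k(s)s^{2k-2\nu-1}ds
-\sum_{k>\nu}z^k\int_0^ta_k(s)s^{2k-2\nu-1}ds.
\ee
A term with $k>\nu$ is bounded by $\eps(t)t^{-2\nu}(|z|t^2/2)^k/(2k-2\nu)$, so
$h(\cdot,t)$ is holomorphic in $|z|<2t^{-2}$ and real for real $z$.

Now let $|z|=t^{-2}$ and $t\to0$. By the bound just given, the second sum in
\eqref{eq:h} is $o(|z|^\nu)$. Since $a_k(0+)=0$, each term with $k<\nu$ is
$o(|z|^\nu)$ as well. The term with $k=\nu$, which is present only if
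$\nu\in\N_0$, is $o(|z|^\nu\log|z|)$. In view of \eqref{eq:ml}, this means that
\be\label{eq:hsmall}
h(z,|z|^{-1/2})=o(|m_l(z)|),\qquad|z|\to\infty.
\ee

By \eqref{eq:quot} and \eqref{eq:series}, the function
\be\label{eq:g}
g(z)=h(z,t)-\frac{\theta(z,t)}{\phi(z,t)}+\frac{\theta_0(z,t)}{\phi_0(z,t)},
\qquad|z|<2t^{-2},
\ee
has zero derivative with respect to $t\in(0,c]$. It is holomorphic in each of
these discs, and the discs exhaust $\C$ as $t\to0$. Thus \eqref{eq:g} defines a
single real entire function $g$. Inserting $\theta=\psi-m\phi$ and
$\theta_0=\psi_0-m_l\phi_0$ into \eqref{eq:g} and choosing $t=|z|^{-1/2}$, we
obtain for large nonreal $z$
\be\label{eq:main}
m(z)-g(z)-m_l(z)=|z|^\nu(N_t-N_0)\Big(\frac z{|z|}\Big)-h(z,t).
\ee
In a nonreal sector $z/|z|$ stays in a compact subset of $\C\setminus\R$. Hence
the right side is $o(|m_l(z)|)$ by Lemma \ref{lem:psi} and \eqref{eq:hsmall}.
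This proves \eqref{eq:asm}.

\subsection{Asymptotics of $\rho$}

Set $\sig_t(\lam)=t^{2\nu+2}\rho(t^{-2}\lam)$ for $0<t\le c$, and
$\sig_0=\rho_l$. By \eqref{eq:psi} and \eqref{eq:c}, the function
$N_t(z)-t^{2\nu}m(t^{-2}z)$ is holomorphic in $|z|<2$, and so is $N_0-m_l$.
Therefore \eqref{eq:rho} shows that
\[
N_t(z)-\int_{(-2,2)}\frac{d\sig_t(\lam)}{\lam-z}
\]
is holomorphic in $|z|<2$ for $0\le t\le c$. On the unit circle we have
$|1-z^2|=2|\im z|$, so $(1-z^2)/(\lam-z)$ is bounded there, uniformly in
$\lam\in\R$. Thus Fubini's theorem and Cauchy's formula give, for every
polynomial $p$,
\[
\int_{[-1,1]}p(\lam)(1-\lam^2)\,d\sig_t(\lam)
=-\frac1{2\pi\I}\oint_{|z|=1}p(z)(1-z^2)N_t(z)\,dz.
\]
By Lemma \ref{lem:psi} the integrand on the right converges boundedly as
$t\to0$. Hence all moments of the positive measures $(1-\lam^2)d\sig_t$ on
$[-1,1]$ converge to those of $(1-\lam^2)d\sig_0$. By the Weierstrass
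approximation theorem, $\int f\,d\sig_t\to\int f\,d\sig_0$ for every continuous
$f$ with support in $(-1,1)$. Since $\sig_0$ is continuous and $\sig_t(0)=0$, it
follows that $\sig_t(\frac12)\to\sig_0(\frac12)$. For $\lam=1/(2t^2)$ this says
\[
\frac{\rho(\lam)}{\rho_l(\lam)}=\frac{\sig_t(\frac12)}{\sig_0(\frac12)}\to1,
\]
which is \eqref{eq:asrho}. The proof of Theorem \ref{th:main} is complete. \qed

\appendix

\section{Existence of $\phi$, $\theta$, and $\rho$}\label{app}

The statement of Theorem \ref{th:main} presupposes these three functions, which
are constructed in \cite{kst}, \cite{kt11}. They can also be read off from the
formulas above.

\emph{The solution $\phi$.} The function $u=x^{l+1}v$ solves $\tau u=0$ if
\[
v(x)=1+\int_0^x\Big(y^{2\nu+1}\int_y^xs^{-2\nu-1}ds\Big)q(y)v(y)\,dy.
\]
For $x\le1$ the bracket lies between $0$ and $y/(2\nu)$ if $\nu>0$, and between
$0$ and $-y\log y$ if $\nu=0$. By \eqref{eq:hyp} the right side is a contraction
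on $C[0,x_0]$ for small $x_0$, so there is a real solution $u\sim x^{l+1}$. The
series $u\sum_k(-z)^kT^k1$ from the proof of Lemma \ref{lem:phi} then defines
$\phi$ near $0$ for all $z$, and we continue it to $(0,b)$ as a solution.

\emph{The solution $\theta$.} The function $h$ in \eqref{eq:h} is built from
$\phi$ alone. For $0<x\le c$ and $|z|<2x^{-2}$, the derivative of
$h+\theta_0/\phi_0$ with respect to $x$ is $-\phi^{-2}$. Hence
$\theta=\phi\,(h+\theta_0/\phi_0)$ is a solution with $W(\theta,\phi)=1$. Its
continuation to $(0,b)$ from a starting point $x_0\le c$ is holomorphic in
$|z|<2x_0^{-2}$ and does not depend on $x_0$, so it is real entire. Integrating
\eqref{eq:quot} gives the normalization \eqref{eq:norm}.

\emph{The function $\rho$.} Fix $x\in(0,c]$. By \eqref{eq:green}, the diagonal
Green function $G(z)=\phi(z,x)\psi(z,x)$ is a Herglotz--Nevanlinna function. Let
$\mu$ be its measure. Since $m=G\phi^{-2}-\theta/\phi$ and $\phi(\cdot,x)$ has
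no zeros in $|z|\le2x^{-2}$, property \eqref{eq:rho} holds for $L\le2x^{-2}$
with $d\rho(\lam)=\phi(\lam,x)^{-2}d\mu(\lam)$. These measures are consistent by
Stieltjes inversion, and $x$ can be taken arbitrarily small.

\begin{remark}
Condition \eqref{eq:hyp} was used only to find $u$. Theorem \ref{th:main}
therefore holds for every real $q\in L^1_{\mathrm{loc}}(0,b)$ for which
$\tau u=0$ has a solution $u\sim x^{l+1}$, provided the boundary condition at
$0$ is read as $W(u,f)(x)\to0$.
\end{remark}

\end{document}
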